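\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Db}{D^b}
\DeclareMathOperator{\Ext}{Ext}
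\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\NHH}{NHH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Phantoms orthogonal to line bundles]{Phantoms orthogonal to line bundles\\ on very general rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exceptional collections of line bundles of maximal length on the blowup of the plane at any number of very general points. For $10$ and $11$ points, Krah's involution turns every full collection into one whose orthogonal is a phantom. This gives infinitely many inequivalent new phantoms on the blowup at $11$ points. Conversely, every non-full collection is an augmentation of one of these, so line bundles produce no new phantoms from $12$ points on. We also compute the Hochschild cohomology of all the phantoms that occur.
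\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. A nonzero admissible subcategory $\cC\subset\Db(X)$ of the derived category of a smooth projective variety is a \emph{phantom} if $\mathrm{K}_0(\cC)=0$, and a \emph{universal phantom} if its K-motive vanishes. The earliest examples came from surfaces of general type \cite{GO,BGKS}. Krah \cite{Krah} then found one on the blowup $X$ of $\bP^2$ at $10$ general points. He applied the involution
\begin{equation}\label{eq:iota}
 \iota\colon\Pic(X)\to\Pic(X),\qquad \iota(D)=-D+2\,\frac{D.K_X}{K_X^2}\,K_X
\end{equation}
to the full exceptional collection $\cO,\cO(E_1),\dots,\cO(E_{10}),\cO(H),\cO(2H)$, and showed that the result is exceptional but not full.

Kemboi, Krashen, Liu, Liu, Mackall, Makarova, Perry, Robotis and Venkatesh \cite[Theorem 1.1]{KKL}, and independently Ma, Xiong and Yang \cite{MXY1}, proved the same for the corresponding collection on the blowup at $11$ points. Their phantom is not equivalent to Krah's. More recently, Ma, Xiong and Yang \cite{MXY2} obtained infinitely many inequivalent phantoms for $10$ points from a one-parameter family of collections. Phantoms on blowups of Hirzebruch surfaces were constructed in \cite[Theorem 1.3]{KKL} and \cite{HLSZ}. All of these constructions treat particular collections, and the required vanishing comes from known cases of the SHGH conjecture, from diagram cutting, or from computer calculation.

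Here we find all the collections, for every number of points. Our first result says that Krah's construction never fails.

\begin{theorem}\label{thm:existence}
Let $X$ be the blowup of $\bP^2$ at $10$ or $11$ very general points, and let $\cO_X(L_1),\dots,\cO_X(L_N)$ be any full exceptional collection of line bundles on $X$. Then $\cO_X(\iota L_1),\dots,\cO_X(\iota L_N)$ is an exceptional collection, and the component $\cC$ in
\[
 \Db(X)=\langle \cC,\cO_X(\iota L_1),\dots,\cO_X(\iota L_N)\rangle
\]
is a universal phantom.
\end{theorem}

\begin{remark}
For fixed classes $L_i$, the proof uses only finitely many cohomology vanishings on $X$, so the conclusion holds on a dense open set of configurations. Theorem~\ref{thm:existence} therefore contains Theorem~1.1 of each of \cite{Krah,KKL,MXY1,MXY2}. It also answers the first half of \cite[Question B]{MXY2} affirmatively.
\end{remark}

An exceptional collection has \emph{maximal length} if its length is the rank of $\mathrm{K}_0(X)$. Such a collection of line bundles can be \emph{augmented} to one on the blowup at a point, and this does not change its orthogonal up to equivalence (\S\ref{sec:toric}). Our second result is the converse of Theorem~\ref{thm:existence}.

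\begin{theorem}\label{thm:classification}
Let $X$ be the blowup of $\bP^2$ at $d\ge 0$ very general points. Every exceptional collection of line bundles of maximal length on $X$ is of exactly one of the following types.
\begin{enumerate}
\item It is an iterated augmentation of a collection on $\bP^2$, $\bF_0$ or $\bF_1$. In this case it is full.
\item It is an iterated augmentation of a collection $\cO(\iota L_1),\dots,\cO(\iota L_N)$ as in Theorem~\ref{thm:existence}, on a blowdown $X'$ of $X$ with $K_{X'}^2\in\{-1,-2\}$. In this case its orthogonal is a universal phantom, equivalent to the corresponding phantom on $X'$.
\end{enumerate}
\end{theorem}

Zero augmentations are allowed in both cases. Thus the number $11$ in \cite[Theorem 1.1]{KKL} is optimal: for $d\ge12$, no choice of collection or of isometry of $\Pic(X)$ in Krah's method yields a phantom that does not come from a blowdown. The classification was previously known for del Pezzo surfaces \cite{EL} and for $d=9$ \cite{KrahMut}, where only the first type occurs. A descent of full collections along exceptional curves also appears in the work of Lin and Zhang \cite{LZ} on Orlov's rationality conjecture.

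Proposition~\ref{prop:HH} computes the Hochschild cohomology of all of these phantoms. It leads to our third result.

\begin{theorem}\label{thm:HH}
Let $X$ be the blowup of $\bP^2$ at $d\ge 11$ very general points, and consider the phantoms $\cC\subset\Db(X)$ that are orthogonal to an exceptional collection of line bundles.
\begin{enumerate}
\item For $d=11$ there are infinitely many pairwise inequivalent such phantoms with $\dim\HH^2(\cC)=27$. None of them is equivalent to a phantom orthogonal to line bundles on the blowup at $10$ very general points.
\item Every such phantom satisfies $\dim\HH^2(\cC)=12$ or $27\le\dim\HH^2(\cC)\le76$.
\item The restriction map $\HH^2(X)\to\HH^2(\cC)$ is never an isomorphism. For $d\ge12$ it is never injective.
\end{enumerate}
\end{theorem}

\begin{remark}
It is asked in \cite[Remark 3.6]{KKL} whether, for every $d\ge11$, the surface $X$ carries a phantom with $\dim\HH^2(\cC)=\dim\HH^2(X)=2d-8$. For phantoms orthogonal to line bundles the answer is no: by Theorem~\ref{thm:HH}(2) there is none if $11\le d\le17$ or $d\ge43$. We prove nothing about phantoms whose complement is not generated by line bundles. In \S\ref{sec:hirzebruch} we also obtain an obstruction to \cite[Conjecture 4.11]{KKL}, which stops short of disproving it.
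\end{remark}

\subsection{Outline of the proofs}

\emph{Step 1.} To prove the vanishing behind Theorem~\ref{thm:existence}, we let the points specialize to a smooth cubic. For $10$ or $11$ points, the normal bundle of the cubic in the total space of the degeneration can be made semistable. This forces any limit of sections to vanish along the cubic to an impossibly high order. The use of semistable normal bundles in interpolation problems is due to Petrakiev \cite{Pet}; see also \cite{CM}.

\emph{Step 2.} Hille and Perling \cite{HP} attach to any collection a toric surface $Y$ with $\Pic(Y)\cong\Pic(X)$. We compare the classes of positive Euler characteristic that are effective on $X$ with those that are effective on $Y$. If the two sets share a nonzero class, we show that the collection is an augmentation.

\emph{Step 3.} If they share no nonzero class, we obtain an isometry of $\Pic(X)$ that reverses effectivity. We show that this forces $K_X^2\in\{-1,-2\}$, and that the isometry is $\iota$ up to a change of blowdown. This step is in the spirit of the chamber arguments of Friedman and Morgan \cite{FM}, but it needs only Riemann--Roch, the Hodge index theorem and Noether's inequality.

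\subsection{Conventions}
Surfaces are smooth, projective and rational, and $\bF_n$ is the $n$th Hirzebruch surface. We identify line bundles with divisor classes, omit pullbacks along blowups, write $K$ for the canonical class, and put $\deg D\coloneqq-K.D$. A class $D$ is \emph{effective} if $h^0(D)>0$, and \emph{acyclic} if all of its cohomology vanishes. Orthogonals are right orthogonals.

\section{Preliminaries}

\subsection{Very general rational surfaces}
A blowup of $\bP^2$ at $d$ distinct points is \emph{very general} if, for each class $D=hH-\sum m_iE_i$, the number $h^0(D)$ takes its least possible value among such blowups. This excludes countably many proper closed sets of configurations. We count $\bF_0$ as very general too.

We use the following classical facts about a very general surface $X$; see \cite{Nagata}, \cite[Chapter VI]{DO} and \cite{dF}. Every blowdown of $X$ is very general, and every birational morphism $X\to\bP^2$ presents $X$ as a very general blowup. Moreover, $X$ has no smooth rational curve of self-intersection less than $-1$. In particular, a birational morphism from $X$ to a smooth surface contracts a set of disjoint $(-1)$-curves.

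The next lemma is a form of Noether's inequality.

\begin{lemma}\label{lem:noether}
Let $X$ be a very general blowup of $\bP^2$ at $d\ge2$ points. If $Z$ is an effective class with $Z^2<0$ and $K.Z<0$, then $Z.C<0$ for some $(-1)$-curve $C$.
\end{lemma}

\begin{proof}
Suppose that $Z.C\ge0$ for all $(-1)$-curves. Choose a birational morphism $X\to\bP^2$ minimizing $h=Z.H\ge0$. Write $Z=hH-\sum m_iE_i$ with $m_1\ge\dots\ge m_d\ge0$, and put $m_3=0$ if $d=2$. Then $h\ge m_1+m_2+m_3$. For $d\ge3$ this follows from minimality by a quadratic transformation, and for $d=2$ it holds because $H-E_1-E_2$ is a $(-1)$-curve. Since $\sum m_i<3h$,
\begin{align*}
 \sum m_i^2&\le m_1(m_1-m_3)+m_2(m_2-m_3)+m_3\sum m_i\\
 &\le h(m_1+m_2-2m_3)+3hm_3\le h^2 .
\end{align*}
This contradicts $Z^2<0$.
\end{proof}

\subsection{Toric systems}\label{sec:toric}
We recall the formalism of \cite{HP}; see also \cite{EL}. Let $X$ be a surface, and put $N=\operatorname{rank}\mathrm{K}_0(X)=\operatorname{rank}\Pic(X)+2$.

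\begin{definition}
A \emph{toric system} on $X$ is a family $A=(A_i)_{i\in\bZ/N}$ in $\Pic(X)$ such that $A_i.A_{i+1}=1$, $A_i.A_j=0$ for $j\ne i,i\pm1$, and $\sum A_i=-K$. An \emph{interval} is a nonempty proper subset $I\subset\bZ/N$ of cyclically consecutive indices, and we put $A_I=\sum_{i\in I}A_i$. The system is \emph{exceptional} if $-A_I$ is acyclic for every interval $I$.
\end{definition}

If $I'$ is the complement of $I$, then $A_I.A_{I'}=2$, so
\begin{equation}\label{eq:intervals}
 K+A_I=-A_{I'},\qquad \chi(-A_I)=0,\qquad \chi(A_I)=\deg A_I=A_I^2+2 .
\end{equation}
By Riemann--Roch and Serre duality, the formulas $A_i=L_{i+1}-L_i$ for $i<N$ and $A_N=L_1-K-L_N$ identify exceptional collections $L_1,\dots,L_N$ of line bundles, up to a common twist, with exceptional toric systems.

We write $\cC(A)$ for the orthogonal of the collection. If it is nonzero, it is a universal phantom \cite[Lemma 2.5]{KKL}. A cyclic shift of $A$ replaces the collection by $L_2,\dots,L_N,L_1-K$, and replaces $\cC(A)$ by its mutation through $L_1$. Twists and mutations are equivalences compatible with restriction of Hochschild cohomology. So they change neither $\cC(A)$ up to equivalence nor the ranks of the maps $\HH^q(X)\to\HH^q(\cC(A))$.

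\begin{theorem}[{\cite[Theorem 3.5]{HP}}]\label{thm:HP}
For every exceptional toric system $A$ on $X$ there is a smooth projective toric surface $Y$ whose invariant curves $\Delta_1,\dots,\Delta_N$, in cyclic order, satisfy $\Delta_i^2=A_i^2$.
\end{theorem}

The families $A$ and $\Delta$ have the same Gram matrix, and the $\Delta_i$ generate the unimodular lattice $\Pic(Y)$, which has the same rank as $\Pic(X)$. Hence $\Delta_i\mapsto A_i$ defines a bijective isometry
\begin{equation}\label{eq:alpha}
 \alpha\colon\Pic(Y)\to\Pic(X),\qquad \alpha(K_Y)=K_X .
\end{equation}

Suppose that a term $A_i$ of a toric system is the class of a $(-1)$-curve $E$, with contraction $\pi\colon X\to X'$. Deleting $A_i$ and adding $E$ to its two neighbours gives a toric system $A'$ on $X'$. We then call $A$ an \emph{augmentation} of $A'$, and use the same word for the associated collections. Conversely, any toric system on $X'$ can be augmented between any two consecutive terms. The following lemma is well known.

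\begin{lemma}\label{lem:aug}
An augmentation $A$ of $A'$ is exceptional if and only if $A'$ is. In that case $\cC(A)=\pi^*\cC(A')$ after cyclic shifts and a twist.
\end{lemma}

\begin{proof}
The classes $-E$ and $K+E$ are acyclic. Every other class $-A_I$ has the form $-A'_J$ or $-A'_J+E$ for an interval $J$ of $A'$, and every $J$ occurs. Since $\mathrm{R}\pi_*\cO_X=\mathrm{R}\pi_*\cO_X(E)=\cO_{X'}$, the first claim follows. For the second, arrange that $A_{N-1}=E$ and $L_1=0$. The collection is then $L'_1,\dots,L'_{N-2},L'_{N-1}-E,L'_{N-1}$, which generates the same subcategory as $L'_1,\dots,L'_{N-1},\cO_E$. We conclude by the decomposition $\Db(X)=\langle\pi^*\Db(X'),\cO_E\rangle$ of \cite{Orlov}.
\end{proof}

\begin{definition}
A toric system is \emph{standard} if it is an iterated augmentation of a toric system on $\bP^2$, $\bF_0$ or $\bF_1$.
\end{definition}

The only toric system on $\bP^2$ is $(H,H,H)$. Up to cyclic shift, those on $\bF_0$ and $\bF_1$ are $(f,s,f,-K-2f-s)$, where $f$ is the class of a ruling and $s.f=1$ \cite[\S5]{HP}. These correspond to full exceptional collections by Beilinson's theorem and the projective bundle formula \cite{Orlov}. By Lemma~\ref{lem:aug}, every standard system is exceptional and its collection is full.

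\subsection{Normal Hochschild cohomology}
Let $\cE\subset\Db(X)$ be generated by an exceptional collection $L_1,\dots,L_N$ of line bundles, with orthogonal $\cC$. Let $\delta\colon X\to X\times X$ be the diagonal, and let $P_\cE\to\delta_*\cO_X\to P_\cC$ be the triangle of projection kernels. The normal Hochschild cohomology is $\NHH^\bullet=\Hom^\bullet(\delta_*\cO_X,P_\cE)$. Kuznetsov \cite[Theorem 3.3 and Proposition 3.7]{KuzHeight} constructs an exact sequence
\begin{equation}\label{eq:les}
 \cdots\to\NHH^q\to\HH^q(X)\to\HH^q(\cC)\to\NHH^{q+1}\to\cdots
\end{equation}
and a spectral sequence converging to $\NHH^\bullet$. Graded by total degree, its first page is
\begin{equation}\label{eq:E1}
 \bigoplus_{a_0<\dots<a_p}\Ext^\bullet(L_{a_0},L_{a_1})\otimes\dots\otimes\Ext^\bullet(L_{a_{p-1}},L_{a_p})\otimes\Ext^\bullet(L_{a_p},L_{a_0}-K)\,[p-2].
\end{equation}
The differentials are induced by the operations $m_r$, $r\ge2$, of a minimal $A_\infty$-model, applied to cyclically consecutive factors. The operation $m_r$ has degree $2-r$.

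Suppose that $X$ is a blowup of $\bP^2$ at $d$ distinct points with $h^0(\cT_X)=h^0(-K)=0$, as holds for $d\ge10$ very general points. Then $h^2(\cT_X)=h^2(-K)=0$, so the Hochschild--Kostant--Rosenberg theorem and Riemann--Roch give
\begin{equation}\label{eq:HHX}
\begin{gathered}
 \HH^2(X)=\rH^1(\cT_X)\cong\bC^{2d-8},\qquad \HH^3(X)=\rH^1(-K)\cong\bC^{d-10},\\
 \HH^0(X)=\bC,\qquad \HH^q(X)=0\ \text{ for } q\ne0,2,3 .
\end{gathered}
\end{equation}

\section{Phantoms on the blowups at 10 and 11 points}

In this section $X$ is the blowup of $\bP^2$ at $d\in\{10,11\}$ very general points. Put $m=-K^2\in\{1,2\}$ and $c=2/m$. Then \eqref{eq:iota} reads
\[
 \iota(D)=-D+c(\deg D)K .
\]
This is an isometric involution fixing $K$, so it acts on toric systems.

\subsection{A vanishing theorem}

\begin{proposition}\label{prop:vanishing}
Let $B$ be a standard toric system on $X$, let $R=B_I$ for an interval $I$, and put $k=\deg R$. Then
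\[
 h^0(R-jK)=0\ \text{ for all integers } j\ge ck,\qquad h^0\bigl(R-(ck-1)K\bigr)\le\max\{k,0\}.
\]
\end{proposition}

\begin{proof}
Fix $j\ge ck-1$ and put $D=R-jK$.

The sequence of contractions exhibiting $B$ as standard passes through the blowup of $\bP^2$ at two points. We use the resulting morphism $X\to\bP^2$ to identify $\Pic(X)$ with the Picard group of any blowup $X_0$ of $\bP^2$ at $d$ distinct points. The same sequence of augmentations shows that $B$ is standard, and hence exceptional, on $X_0$. In particular,
\begin{equation}\label{eq:noneff}
 \text{neither $-R$ nor $K+R$ is effective on $X_0$.}
\end{equation}
Taking the points on a cubic, so that $-K$ is effective, we see that $R\notin\bZ K$. Hence also $D\notin\bZ K$.

\smallskip
\emph{Step 1: a semistable bundle.} Fix an elliptic curve $\Gamma$, a line bundle $M$ of degree $-m$ on it, and a nonsplit extension
\[
 0\to M\to\cN\to\cO_\Gamma\to0 .
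\]
A line subbundle of $\cN$ of nonnegative degree would map isomorphically onto $\cO_\Gamma$ and split the extension. As $\cN$ has slope $-m/2\ge-1$, it is therefore semistable. In characteristic zero it follows that each $\Sym^\mu\cN^\vee$ is semistable, of slope $\mu m/2$ \cite[\S3.2]{HL}.

\smallskip
\emph{Step 2: the special surface.} Consider the homomorphisms $\varphi\colon\Pic(X)\to\Pic(\Gamma)$ that preserve degrees and satisfy $\varphi(-K)=M$. Since $K$ is primitive, they form a torsor under the abelian variety $\Hom(\Pic(X)/\bZ K,\Pic^0\Gamma)$. For every class $G\notin\bZ K$, the map $\varphi\mapsto\varphi(G)$ is onto $\Pic^{\deg G}(\Gamma)$. The semistable bundle
\[
 W_\mu\coloneqq\Sym^\mu\cN^\vee\otimes\varphi(D)\qquad\text{has slope}\qquad k-jm+\frac{\mu m}{2}=\frac m2\,(\mu-2j+ck).
\]
If this slope is negative, then $W_\mu$ has no sections. The slope is zero for at most one $\mu$. For that $\mu$, a section exists only if $\varphi(D)^{-1}$ is one of the finitely many Jordan--H\"older factors of $\Sym^\mu\cN^\vee$. Since $D\notin\bZ K$, a general $\varphi$ therefore satisfies
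\begin{equation}\label{eq:slope}
 \rH^0(\Gamma,W_\mu)\ne0\quad\Longrightarrow\quad \mu>2j-ck .
\end{equation}
For general $\varphi$, the points $p_i\in\Gamma$ defined by $\varphi(E_i)=\cO_\Gamma(p_i)$ are also distinct. Fix such a $\varphi$, embed $\Gamma$ in $\bP^2$ by $\varphi(H)$, and let $X_0$ be the blowup at $p_1,\dots,p_d$. The strict transform $\Gamma\subset X_0$ is anticanonical, and restriction of line bundles to it is $\varphi$.

\smallskip
\emph{Step 3: the degeneration.} Let $\cO_\Gamma(3)$ be the normal bundle of $\Gamma$ in $\bP^2$, and choose vectors $v_i\in\cO_\Gamma(3)|_{p_i}$. Over a neighbourhood $T$ of $0\in\mathbf{A}^1$, take disjoint sections of $\bP^2\times T\to T$ that pass through the $p_i$ at $0$ with normal velocities $v_i$. Blowing them up gives a smooth family $\cX\to T$ with central fibre $X_0$.

The normal bundle of $\Gamma$ in $\cX$ is the sheaf of sections of $\cO_\Gamma(3)\oplus\cO_\Gamma$ whose value at each $p_i$ is a multiple of $(v_i,1)$. It is thus an extension of $\cO_\Gamma$ by $\cO_\Gamma(3)(-\sum p_i)=M$. Up to sign, its class is the image of $(v_i)$ under the connecting map
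\[
 \bigoplus_i\cO_\Gamma(3)|_{p_i}\to\rH^1(\Gamma,M).
\]
This map is surjective because $\rH^1(\cO_\Gamma(3))=0$. We choose the $v_i$ so that the normal bundle is $\cN$.

\smallskip
\emph{Step 4: limits of sections.} Let $V$ be the image of $\rH^0(\cX,D)\to\rH^0(X_0,D)$. The direct image of $\cO_\cX(D)$ on the affine curve $T$ is locally free, and its fibre at $0$ is $V$. So $\dim V$ equals $h^0(D)$ on the general fibre of $\cX$, which is at least $h^0(X,D)$ because $X$ is very general.

Suppose that $\sigma\in\rH^0(\cX,D)$ has nonzero restriction $\sigma_0\in V$. Let $\cI$ be the ideal of $\Gamma$ in $\cX$, and let $\mu\ge0$ be maximal such that $\sigma$ is a section of $\cI^\mu(D)$. Then $\sigma$ has nonzero image in $(\cI^\mu/\cI^{\mu+1})(D)=W_\mu$, so \eqref{eq:slope} applies. Also $\sigma_0$ vanishes to order at least $\mu$ along $\Gamma$, so $D-\mu\Gamma=R+(j-\mu)\Gamma$ is effective on $X_0$. By \eqref{eq:noneff} this requires $\mu\le j$. Altogether,
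\[
 2j-ck<\mu\le j .
\]
If $j\ge ck$ this is impossible, so $V=0$.

Now let $j=ck-1$ and $V\ne0$. Then $\mu=j$ for every such $\sigma$. In particular $k\ge1$, and $V$ embeds in $\rH^0(X_0,D-j\Gamma)=\rH^0(X_0,R)$. By \eqref{eq:noneff} the latter embeds in $\rH^0(\Gamma,\varphi(R))$, which has dimension $k$.
\end{proof}

\begin{corollary}\label{cor:reflected}
Let $B$ be a standard toric system on $X$. Then $A=\iota B$ is exceptional, and for every interval $I$, with $k=\deg A_I$,
\[
 h^0(A_I)=0,\qquad h^1(A_I)=\max\{-k,0\},\qquad h^2(A_I)=\max\{k,0\}.
\]
\end{corollary}

\begin{proof}
Put $R=B_I$ and $R'=B_{I'}=-K-R$. Their degrees are $k$ and $k'=-m-k$. By the formula for $\iota$,
\begin{align*}
 -A_I&=R-ckK, & K+A_I&=R'-ck'K,\\
 A_I&=R'-(ck'+1)K, & K-A_I&=R-(ck-1)K .
\end{align*}
Apply Proposition~\ref{prop:vanishing} and Serre duality. The first row gives $h^0(-A_I)=h^2(-A_I)=0$. The second gives $h^0(A_I)=0$ and $h^2(A_I)\le\max\{k,0\}$. The claims now follow from $\chi(-A_I)=0$ and $\chi(A_I)=k$.
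\end{proof}

\subsection{Hochschild cohomology of the reflected collections}
Put $w(k)=kt$ for $k\ge0$ and $w(k)=-k$ for $k<0$. For a toric system $A$ define integers $\nu_q$ by
\begin{equation}\label{eq:nu}
 \sum_{q\ge0}\nu_q\,t^q=\sum_{\{I_0,\dots,I_p\}}\ \prod_{l=0}^{p}w(\deg A_{I_l}),
\end{equation}
where the sum on the right runs over the partitions of $\bZ/N$ into at least two intervals.

\begin{proposition}\label{prop:HH}
Let $B$ be a standard toric system on $X$, and put $A=\iota B$ and $\cC=\cC(A)$. Then $\HH^0(\cC)=\bC$, so $\cC$ is a universal phantom. Moreover $\HH^q(\cC)=0$ for $q<0$ and $q=1$, and
\[
 \dim\HH^2(\cC)=\begin{cases}12&\text{if } d=10,\\ 27+\nu_0&\text{if } d=11,\end{cases}
 \qquad\quad \dim\HH^q(\cC)=\nu_{q-2}\ \text{ for } q\ge3 .
\]
For $d=11$, the number $\nu_0$ counts the pairs $i<j$ with $\deg(L_j-L_i)=-1$, and $\nu_0\le49$.
\end{proposition}

\begin{proof}
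The terms of \eqref{eq:E1} with $p=0$ are $N$ copies of $\rH^1(-K)$, in total degree $3$. A chain $a_0<\dots<a_p$ with $p\ge1$ cuts $\bZ/N$ into intervals $I_0,\dots,I_p$, and its term is $\bigotimes_l\rH^\bullet(A_{I_l})[p-2]$. By Corollary~\ref{cor:reflected}, this term has dimension $\prod_l|\deg A_{I_l}|$. It lies in total degree $3+q$, where $q$ is the number of intervals of positive degree.

We claim that all differentials vanish. The inputs of an operation $m_r$ have cohomological degree $1$ or $2$, so its output has degree at least $2$. The output can therefore be nonzero only if all inputs have degree $1$, that is, if all the intervals involved have negative degree. Their union is then an interval $I$ of negative degree or the whole cycle. So the output lies in $\rH^2(A_I)=0$ or in $\rH^2(-K)=0$. This proves the claim, and hence
\begin{equation}\label{eq:NHH}
 \sum_q(\dim\NHH^q)\,t^q=t^3\Bigl(N(d-10)+\sum_q\nu_qt^q\Bigr).
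\end{equation}

Next we show that $\NHH^3\to\HH^3(X)$ is surjective. We may assume $L_1=0$. Then $\cO_{X\times X}\to\delta_*\cO_X$ factors through $P_\cE$. By the Koszul resolution, the composition
\[
 \delta_*\omega_X^{-1}[-2]=\mathrm{R}\mathcal{H}om(\delta_*\cO_X,\cO_{X\times X})\to\mathrm{R}\mathcal{H}om(\delta_*\cO_X,\delta_*\cO_X)\to\mathcal{E}xt^2(\delta_*\cO_X,\delta_*\cO_X)[-2]
\]
is an isomorphism. Thus $\rH^1(-K)=\Hom^3(\delta_*\cO_X,\cO_{X\times X})$ injects into $\HH^3(X)$, by a map factoring through $\NHH^3$. This injection is bijective by \eqref{eq:HHX}.

Now \eqref{eq:les}, \eqref{eq:HHX} and \eqref{eq:NHH} give the stated values for $q\ne2$. Since $N=d+3$, they also give
\[
 \dim\HH^2(\cC)=2d-8+(d+2)(d-10)+\nu_0 .
\]
A partition contributes to $\nu_0$ only if all its intervals have negative degree, and these degrees add up to $K^2$. For $d=10$ there is no such partition. For $d=11$ it must consist of two intervals of degree $-1$, which gives the description of $\nu_0$. In each pair counted, $\deg L_i$ and $\deg L_j$ have opposite parity. As there are $14$ line bundles, $\nu_0\le7\cdot7$.
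\end{proof}

For the collection of \cite[Theorem 1.1]{KKL} the degrees $\deg L_i$ are $0,1,\dots,1,3,6$. Thus $\nu_0=0$, and we recover the value $\dim\HH^2(\cC)=27$ found in \cite{MXY1}.

\begin{corollary}\label{cor:family}
Let $d=11$. Present $X$ as a blowup of $\bF_0$, with rulings $f,s$ and exceptional curves $E_1,\dots,E_{10}$. For $a\ge1$ put $G_a=(2a+2)K-s-af$. Then
\[
 \Db(X)=\langle\cC_a,\cO_X,\cO_X(K-E_1),\dots,\cO_X(K-E_{10}),\cO_X(2K-f),\cO_X(G_a),\cO_X(G_{a+1})\rangle,
\]
where $\cC_a$ is a universal phantom with $\dim\HH^2(\cC_a)=27$ and $\dim\HH^6(\cC_a)=80a(a+3)$. In particular, the $\cC_a$ are pairwise inequivalent.
\end{corollary}

\begin{proof}
The collection is the image under $\iota$ of $0,E_1,\dots,E_{10},f,s+af,s+(a+1)f$. The latter is standard, as one sees by contracting $E_1,\dots,E_{10}$ in turn. The degrees are $0,1,\dots,1,2,2a+2,2a+4$, so $\nu_0=0$. A chain contributes to $\nu_4$ exactly when it contains one bundle of each of these five degrees. There are $10$ such chains, and their intervals have degrees $1,1,2a,2,-(2a+6)$. Hence $\nu_4=80a(a+3)$.
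\end{proof}

\section{Collections on the blowup at any number of points}

For a surface $S$ put
\[
 \Lambda(S)\coloneqq\{D\in\Pic(S)\mid \chi(D)\ge1\text{ and $D$ is effective}\}.
\]
If $\chi(D)\ge1$, then $D$ or $K-D$ is effective by Serre duality. They cannot both be effective, because $K$ is not. Since $\chi(K-D)=\chi(D)$, we have:
\begin{equation}\label{eq:dichotomy}
 \text{if $\chi(D)\ge1$, then exactly one of $D$ and $K-D$ lies in $\Lambda(S)$.}
\end{equation}
Suppose that $S$ is a blowup of a Hirzebruch surface with fibre class $f$. Then $f$ is nef and $K.f=-2$, so \eqref{eq:dichotomy} gives the numerical description
\begin{equation}\label{eq:numerical}
 \Lambda(S)=\{D\mid\chi(D)\ge1,\ D.f\ge0\}.
\end{equation}
We will also use repeatedly that, for a smooth rational curve $C$,
\begin{equation}\label{eq:chi}
 \chi(D-C)=\chi(D)-D.C-1 .
\end{equation}

\subsection{Finding an exceptional curve}

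\begin{proposition}\label{prop:descent}
Let $X$ be a very general blowup of $\bP^2$ at $d\ge2$ points. Let $A$ be an exceptional toric system on $X$, with $Y$ and $\alpha$ as in Theorem~\ref{thm:HP} and \eqref{eq:alpha}. If $\Lambda(X)\cap\alpha\Lambda(Y)\ne\{0\}$, then some $A_i$ is the class of a $(-1)$-curve.
\end{proposition}

\begin{proof}
Identify the two Picard groups by $\alpha$, which preserves $\chi$. Among the nonzero classes in $\Lambda(X)\cap\Lambda(Y)$, choose $D$ having the least intersection number with a fixed ample class on $Y$.

We first find an index $i$ with $\Delta_i^2<0$ and $D-\Delta_i\in\Lambda(Y)$. If $D.\Delta_i<0$ for some $i$, then $\Delta_i$ is a negative curve in the base locus of $|D|$, and this $i$ works by \eqref{eq:chi}. Otherwise $D$ is nef on $Y$, and its lattice polygon is not a point. Both $h^0(Y,D-\Delta_i)$ and $\chi(D-\Delta_i)$ then count the lattice points of the polygon that lie off the face corresponding to $\Delta_i$. This face is the whole polygon for at most two indices $i$. On the other hand, $N\ge5$, so $Y$ dominates the blowup of a Hirzebruch surface at a fixed point and has at least three negative invariant curves. One of them works.

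Next we show that $D-A_i\in\Lambda(X)$. If not, then $K-D+A_i$ is effective on $X$ by \eqref{eq:dichotomy}. Adding $D$, we find that $K+A_i$ is effective, which contradicts $h^2(X,-A_i)=0$.

By the minimality of $D$ we conclude that $D=A_i$. So $A_i$ is effective on $X$, with $A_i^2<0$ and $\chi(A_i)\ge1$. Hence $A_i^2=K.A_i=-1$ by \eqref{eq:intervals}. Lemma~\ref{lem:noether} gives a $(-1)$-curve $C\subset X$ with $A_i.C<0$, and then $A_i-C$ is effective. By \eqref{eq:chi},
\[
 \chi(C-A_i)=\chi(-A_i)+(C-A_i).C+1=-A_i.C\ge1 .
\]
The class $K+A_i-C$ is not effective, because $K+A_i$ is not. So $C-A_i$ is effective by \eqref{eq:dichotomy}. Therefore $A_i=C$.
\end{proof}

\subsection{Isometries that reverse effectivity}

\begin{proposition}\label{prop:reversing}
Let $X$ be a very general blowup of $\bP^2$ at $d\ge2$ points. Let $g$ be an isometry of $\Pic(X)$ with $gK=K$ and $\Lambda(X)\cap g\Lambda(X)=\{0\}$. Then $d\in\{10,11\}$, and $\iota g$ takes classes of $(-1)$-curves to classes of $(-1)$-curves.
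\end{proposition}

\begin{proof}
If $d\le9$, then $-K$ is a nonzero class of $\Lambda(X)$ fixed by $g$. So $d\ge10$. By \eqref{eq:dichotomy} and the hypothesis, $K-gD$ and $K-g^{-1}D$ lie in $\Lambda(X)$ for every nonzero $D\in\Lambda(X)$. Let $E$ be any $(-1)$-curve. Then
\[
 Z\coloneqq K-gE\in\Lambda(X),\qquad Z^2=K.Z=10-d .
\]

Suppose that $d\ge11$. By Lemma~\ref{lem:noether} there is a $(-1)$-curve $C$ with $Z.C<0$. By \eqref{eq:chi}, $Z-C\in\Lambda(X)$. The class $Z'=K-g^{-1}C$ also lies in $\Lambda(X)$, and
\[
 Z'.E=-1-C.gE=Z.C<0 .
\]
So $Z'-E\in\Lambda(X)$ for the same reason. But $g(Z'-E)=K-C-gE=Z-C$, so this class is zero by hypothesis. Thus $K=gE+C$. Intersecting with $K$ gives $K^2=-2$, that is, $d=11$. Moreover $\iota gE=K-gE=C$.

Suppose that $d=10$. For any $(-1)$-curve $C$, the class $C-K$ is the pullback of the anticanonical class of the blowdown, which is a blowup of $\bP^2$ at nine points. So $C-K$ is effective, primitive and of square zero. The effective class $Z=-g(E-K)$ is therefore also primitive and of square zero.

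Now consider $\gamma\coloneqq\iota gE=K+Z$. It satisfies $\gamma^2=K.\gamma=-1$ and $\chi(\gamma)=1$. Since $K-\gamma=-Z$ is not effective, $\gamma$ is effective. Lemma~\ref{lem:noether} gives a $(-1)$-curve $C$ with $\gamma.C<0$, and then
\[
 Z.(C-K)=Z.C=\gamma.C+1\le0 .
\]
By the Hodge index theorem, two nonzero effective classes of square zero have positive intersection unless they are proportional. Since both classes are primitive, $Z=C-K$. Hence $\gamma=C$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proposition}\label{prop:alternative}
Let $X$ be a very general blowup of $\bP^2$ at $d\ge2$ points, and let $A$ be an exceptional toric system on $X$. Then $A$ is an augmentation, or else $d\in\{10,11\}$ and $\iota A$ is standard.
\end{proposition}

\begin{proof}
Suppose that $A$ is not an augmentation. Then $\Lambda(X)\cap\alpha\Lambda(Y)=\{0\}$ by Proposition~\ref{prop:descent}.

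Choose a sequence of toric contractions $Y\to\bF_a$. Since $d\ge2$, there is also a sequence of contractions $X\to\bF_b$ with $b\in\{0,1\}$ and $b\equiv a\pmod 2$. Each of $\Pic(\bF_a)$ and $\Pic(\bF_b)$ has a basis $f,s$ with $f$ the fibre class, $s.f=1$, $s^2=-b$ and $K=-2s-(b+2)f$. Matching these bases, and matching the total transforms of the exceptional curves in order, we get an isometry
\[
 \theta\colon\Pic(Y)\to\Pic(X)
\]
preserving $K$ and $f$. By \eqref{eq:numerical}, $\theta\Lambda(Y)=\Lambda(X)$. A toric blowup augments the system of invariant curves, so $\theta\Delta$ is a standard system on $X$.

The isometry $g=\alpha\theta^{-1}$ satisfies the hypotheses of Proposition~\ref{prop:reversing}. So $d\in\{10,11\}$, and $\iota g$ takes the disjoint $(-1)$-curves contracted by $X\to\bF_b$ to disjoint $(-1)$-curves. Contracting the latter in the same order exhibits $\iota A=\iota g(\theta\Delta)$ as an iterated augmentation of a toric system on a very general surface of Picard rank $2$. That surface is $\bF_0$ or $\bF_1$, so $\iota A$ is standard.
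\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:existence} and~\ref{thm:classification}]
Let $A$ be an exceptional toric system on a very general surface. We apply Proposition~\ref{prop:alternative} and Lemma~\ref{lem:aug} repeatedly, using that blowdowns remain very general. We find that $A$ is standard, or is an iterated augmentation of $\iota B$ for a standard system $B$ on a blowdown $X'$ with $K_{X'}^2\in\{-1,-2\}$. In the first case the collection is full. In the second, $\cC(A)\simeq\cC(\iota B)$ by Lemma~\ref{lem:aug}. This category is nonzero by Proposition~\ref{prop:HH}, so $\cC(A)$ is a universal phantom.

In particular, the full collections of line bundles are exactly the standard ones. Theorem~\ref{thm:existence} now follows from Corollary~\ref{cor:reflected} and Proposition~\ref{prop:HH}, and the alternative above is Theorem~\ref{thm:classification}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HH}]
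An exceptional collection whose orthogonal is a phantom has maximal length, so Theorem~\ref{thm:classification} applies. Together with Proposition~\ref{prop:HH} it gives (2). It also shows that $\dim\HH^2(\cC)=12$ for all such phantoms on the blowup at $10$ points, so (1) follows from Corollary~\ref{cor:family}.

For (3), suppose first that the collection is an augmentation from a blowdown $X'$. By Proposition~\ref{prop:alternative} this is always so when $d\ge12$. By Lemma~\ref{lem:aug}, after a cyclic shift and a twist the restriction map factors through $\HH^2(X')$. This space has dimension $2d-10<\dim\HH^2(X)$, so the map is not injective. If the collection is not an augmentation, then $d=11$ and Proposition~\ref{prop:HH} gives $\dim\HH^2(\cC)\ge27>14=\dim\HH^2(X)$.
\end{proof}

\section{Phantoms on blowups of Hirzebruch surfaces}\label{sec:hirzebruch}

Exceptional collections deform, so the classification also constrains blowups at special points.

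\begin{proposition}\label{prop:special}
Let $X$ be a blowup of $\bP^2$ at $d\ge11$ distinct points with $h^0(\cT_X)=h^0(-K)=0$. Let $\cC$ be the orthogonal of an exceptional collection of line bundles of maximal length. Then the restriction maps $\HH^q(X)\to\HH^q(\cC)$ for $q=1$ and $q=2$ are not both isomorphisms.
\end{proposition}

\begin{proof}
If they were, \eqref{eq:les} and \eqref{eq:HHX} would give
\begin{equation}\label{eq:small}
 \NHH^2=0,\qquad \dim\NHH^3\le d-10 .
\end{equation}
The line bundles extend over the configuration space of $d$ points, and they form an exceptional collection over an open neighbourhood of the given configuration. Over this neighbourhood the kernels $P_\cE$ are the fibres of a single perfect complex, by base change for semiorthogonal decompositions \cite{KuzBase}. So $\dim\NHH^q$ is upper semicontinuous, and \eqref{eq:small} holds for the same collection on a very general blowup.

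If the collection is an augmentation there, then restriction is not injective on $\HH^2$, as in the proof of Theorem~\ref{thm:HH}(3). Thus $\NHH^2\ne0$. Otherwise $d=11$ by Proposition~\ref{prop:alternative}, and $\dim\NHH^3\ge14$ by \eqref{eq:NHH}. Both cases contradict \eqref{eq:small}.
\end{proof}

Let $X$ be the blowup of $\bF_n$ at $6+\max\{3,n\}$ general points. Conjecture~4.11 of \cite{KKL} predicts a phantom $\cC\subset\Db(X)$, orthogonal to an exceptional collection of line bundles, for which $\rH^1(\cT_X)\to\HH^2(\cC)$ is an isomorphism. Phantoms are known to exist on all of these surfaces \cite{Krah,KKL,HLSZ}. For $n\le2$ the isomorphism is obtained in \cite{Krah,KKL} by showing that the collection has height at least $4$, that is, $\NHH^q=0$ for $q\le3$.

\begin{corollary}
Let $n\ge4$, and let $X$ be the blowup of $\bF_n$ at $n+6$ general points. Every exceptional collection of line bundles of maximal length on $X$ has height at most $3$. If its orthogonal $\cC$ satisfies $\HH^1(\cC)=0$, then $\rH^1(\cT_X)\to\HH^2(\cC)$ is not an isomorphism.
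\end{corollary}

\begin{proof}
Contract the strict transforms of the fibres through $n+1$ of the points. The negative section becomes a section of square $1$, so the ruled surface obtained is $\bF_1$. Contracting its $(-1)$-curve presents $X$ as the blowup of $\bP^2$ at $n+1$ collinear points and six general points. There are $n+7\ge11$ points in all, and $h^0(\cT_X)=0$. A cubic through them would consist of the line and a conic through six general points, so $h^0(-K)=0$. Both claims now follow from Proposition~\ref{prop:special}, \eqref{eq:les} and \eqref{eq:HHX}.
\end{proof}

Thus for $n\ge4$ the conjecture can hold only with a phantom that has nonzero infinitesimal automorphisms, although $X$ has none. We have not excluded this possibility.

\begin{thebibliography}{BGKS15}

\bibitem[BGKS15]{BGKS} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

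\bibitem[CM11]{CM} C.~Ciliberto and R.~Miranda, \emph{Homogeneous interpolation on ten points}, J. Algebraic Geom. \textbf{20} (2011), 685--726.

\bibitem[dF05]{dF} T.~de Fernex, \emph{Negative curves on very general blow-ups of $\mathbf{P}^2$}, Projective varieties with unexpected properties, de Gruyter, 2005, 199--207.

\bibitem[DO88]{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[EL16]{EL} A.~Elagin and V.~Lunts, \emph{On full exceptional collections of line bundles on del Pezzo surfaces}, Mosc. Math. J. \textbf{16} (2016), 691--709.

\bibitem[FM97]{FM} R.~Friedman and J.~W. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. \textbf{6} (1997), 445--479.

\bibitem[GO13]{GO} S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

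\bibitem[HLSZ26]{HLSZ} Z.~He, Y.-Z.~Liu, M.~Sheng and P.~Zhou, \emph{Phantom subcategories on blow-ups of Hirzebruch surfaces}, arXiv:2609.14694.

\bibitem[HP11]{HP} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KKL+25]{KKL} K.~Kemboi, D.~Krashen, T.~Liu, Y.~Liu, E.~Mackall, S.~Makarova, A.~Perry, A.-A.~Robotis and S.~Venkatesh, \emph{A looming of phantoms}, arXiv:2511.05381.

\bibitem[Kra22]{KrahMut} J.~Krah, \emph{Mutations of numerically exceptional collections on surfaces}, arXiv:2211.07724.

\bibitem[Kra24]{Krah} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Kuz11]{KuzBase} A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

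\bibitem[Kuz15]{KuzHeight} A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. \textbf{708} (2015), 213--243.

\bibitem[LZ26]{LZ} X.~Lin and S.~Zhang, \emph{Orlov's rationality conjecture for surfaces}, arXiv:2609.21807.

\bibitem[MXY25]{MXY1} S.~Ma, Y.~Xiong and S.~Yang, \emph{A new phantom on a rational surface}, arXiv:2511.07114.

\bibitem[MXY26]{MXY2} S.~Ma, Y.~Xiong and S.~Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.

\bibitem[Nag60]{Nagata} M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[Orl92]{Orlov} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Pet12]{Pet} I.~Petrakiev, \emph{Homogeneous interpolation and some continued fractions}, arXiv:1211.6380.

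\end{thebibliography}

\end{document}
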